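\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{proposition}{\bf Proposition}[section]
\newtheorem{corollary}{\bf Corollary}[section]
\newtheorem{remark}{\bf Remark}[section]
\newtheorem{definition}{\bf Definition}[section]
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\square$\par\medskip}

\begin{document}
\title{Type II blow-up for heat equations with exponential\\ and general nonlinearities in dimensions $N\ge 10$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study blow-up rates for $\partial_tu-\Delta u=f(u)$. For large powers $f(u)=u^p$, solutions which blow up faster than those of the ordinary differential equation (type II blow-up) have been known since 1994. For $f(u)=e^u$ their existence has been an open problem. We show that they exist in every dimension $N\ge10$ and in every smooth bounded domain: a) the blow-up set is any prescribed finite set, b) at each of its points the rate can be chosen independently from an explicit infinite list, c) the same holds for nonlinearities without scale invariance whose growth exceeds the Joseph--Lundgren power, including those of Trudinger--Moser type. The proof compares the solution with a singular stationary solution, by means of supersolutions obtained from a generalized Cole--Hopf transformation.
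\end{abstract}

\section{Introduction}
Let $\Omega$ be $\R^N$ or a smooth bounded domain in $\R^N$, and let $u$ solve
\begin{equation}\label{eq}
\left\{
\begin{aligned}
&\partial_tu-\Delta u=f(u) &&\text{in }\Omega,\ t>0,\\
&u(x,t)=0 &&\text{on }\partial\Omega,\ t>0,\\
&u(x,0)=u_0(x)\ge0 &&\text{in }\Omega .
\end{aligned}\right.
\end{equation}
A bounded datum $u_0$ generates a unique classical solution, which may become unbounded at a finite time $T$. The two basic examples are $f(u)=u^p$ and $f(u)=e^u$, the second being the solid fuel ignition model of combustion theory (see \cite{BE,QS}). For $f(u)=e^u$ the blow-up is called of {\it type I} if it has the rate of the equation $u'=e^u$, that is,
\begin{equation}\label{typeI}
\|u(t)\|_{L^\infty}\le|\log(T-t)|+C ,
\end{equation}
and of {\it type II} otherwise. The estimate \eqref{typeI} is known under various assumptions of monotonicity or symmetry, which are recalled in Section \ref{s2}. Whether it can ever fail is recorded as an open problem by Souplet \cite[Section 1]{So}.

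In this paper we show that it fails in every dimension $N\ge10$, and in infinitely many ways.

\medskip\noindent
{\bf Theorem A} \ {\it Let $f(u)=e^u$, $N\ge10$ and $\gamma=\frac12\big(N-2-\sqrt{(N-2)(N-10)}\big)$. Choose distinct points $x_1,\dots,x_m\in\Omega$ and integers $\ell_1,\dots,\ell_m>\gamma/2$. For every small $T>0$ there is a nonnegative $u_0\in C_c(\Omega)$ whose solution has the following properties.

\smallskip\noindent
1) {\rm (blow-up set)} It blows up at time $T$, exactly at $x_1,\dots,x_m$, and
$$u(x,T)=-2\log|x-x_i|+\log(2N-4)+o(1)\quad\text{as }x\to x_i .$$

\noindent
2) {\rm (type II rates)} For some small $r_0>0$ and each $i$,
$$\max_{|x-x_i|\le r_0}u(x,t)=\Big(\frac{2\ell_i}{\gamma}+o(1)\Big)|\log(T-t)|\quad\text{as }t\to T .$$

\noindent
3) {\rm (sharp rates)} If $N\ge11$, this maximum equals $\frac{2\ell_i}\gamma|\log(T-t)|+O(1)$.}

\medskip
The dimension $10$ is optimal in the following sense. In a ball, with $m=1$ and $x_1$ at the centre, our solutions are radially nonincreasing, while for $3\le N\le9$ all such solutions satisfy \eqref{typeI}, see \cite{FP}.

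Our starting point is the paper of Ioku, Ruf and Terraneo \cite{IRT} on non-uniqueness in two dimensions. There a singular stationary solution acts as a threshold, and data below it are shown to generate bounded solutions. This is done with supersolutions of the form $F^{-1}(z)$, where $F(u)=\int_u^\infty ds/f(s)$ and $z$ comes from a simpler equation. We use a quantitative form of this idea: a solution which lies below the singular one is bounded, and its height is controlled by the gap between the two. It then suffices to make the gap close at a prescribed speed as $t\to T$, which is essentially a linear problem. No expansion of the solution near its peak is needed, and scale invariance plays no role.

\smallskip
Section \ref{s2} describes the earlier results and states Theorem \ref{main}, which contains Theorem A and covers a large class of nonlinearities.

\smallskip\noindent
Section \ref{s3} collects facts on the transformation $F$ and on a weighted heat operator.

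\smallskip\noindent
Section \ref{s4} is devoted to the singular stationary solution and to the equation linearized at it.

\smallskip\noindent
Section \ref{s5} contains the supersolutions and the a priori estimates.

\smallskip\noindent
Section \ref{s6} constructs radial solutions by a finite dimensional shooting argument, and Section \ref{s7} places them at given points of a general domain.

\smallskip\noindent
Section \ref{s8} computes the rates and the profile. The Appendix treats a stability property which is needed for $N=10$.

\section{Background of the problem and main result}\label{s2}

\subsection{Power nonlinearities}
For $f(u)=u^p$, type I means $\|u(t)\|_{L^\infty}\le C(T-t)^{-1/(p-1)}$. Two exponents govern the theory:
$$p_S=\frac{N+2}{N-2},\qquad p_{JL}=1+\frac4{N-4-2\sqrt{N-1}}\quad(p_{JL}=\infty\text{ if }N\le10).$$
\begin{itemize}
\item[--] For $p<p_S$, positive solutions in convex domains blow up with type I (Giga--Kohn \cite{GK}).
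\item[--] For $p_S<p<p_{JL}$, the same is true of radial solutions in a ball (Matano--Merle \cite{MM}).
\item[--] For $p>p_{JL}$, Herrero and Vel\'azquez \cite{HV2} found radial type II solutions with a discrete set of rates; see also Mizoguchi \cite{Miz}. Seki \cite{Se} treated $p=p_{JL}$. For odd integers $p$, Collot \cite{Co} constructed such solutions, with one blow-up point, in arbitrary smooth bounded domains.
\end{itemize}
Nonradial type II mechanisms of other kinds appear in \cite{CMR,dPMWZ}.

\subsection{The limiting case: exponential growth}
For $f(u)=e^u$, the estimate \eqref{typeI} holds for solutions which increase in time (Friedman--McLeod \cite{FM}), and for radially nonincreasing solutions on the line \cite{HV1} or in a ball of dimension $3\le N\le9$ (Fila--Pulkkinen \cite{FP}). We refer to \cite{So} for precise statements. Formally the exponential corresponds to $p=\infty$. This suggests that type II blow-up occurs for $N\ge11$, and that $N=10$ is a borderline case.

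\subsection{Nonlinearities without scale invariance}
From now on we assume that $f\in C^{1,\alpha}_{loc}([0,\infty))$ for some $\alpha\in(0,1)$, that $f>0$ on $(0,\infty)$, and that
\begin{equation}\label{f}
F(s):=\int_s^\infty\frac{d\tau}{f(\tau)}<\infty\quad(s>0),\qquad \lim_{s\to\infty}f'(s)F(s)=q\in[1,\infty).
\end{equation}
This class goes back to \cite{FI,Miy}. One has $q=p/(p-1)$ for $s^p\log^a(e+s)$. One has $q=1$ for $e^s$, for iterated exponentials, for functions equal to $e^{s^p}$ ($p>0$) for large $s$, and for the nonlinearity of \cite{IRT}, which equals $s^{-3}e^{s^2}$ for large $s$. Blow-up is of type I if
$$\liminf_{t\to T}\frac{F(\|u(t)\|_{L^\infty})}{T-t}>0,$$
and of type II otherwise. The conjugates of $p_S$ and $p_{JL}$ are
$$q_S=\frac{N+2}4,\qquad q_{JL}=\frac{N-2\sqrt{N-1}}4\quad(N\ge10).$$
Note that $q_{JL}=1$ for $N=10$.

Fujishima and Kan \cite[Theorem 1.2]{FK} proved that radially nonincreasing solutions in a ball can only blow up with type I if $q<q_S$ and either $3\le N\le9$, or $N\ge10$ and $q>q_{JL}$. The asymptotics of type I solutions for general $f$ are studied in \cite{Ch,FII}. We are concerned with the remaining supercritical range
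\begin{equation}\label{range}
N\ge10,\qquad1\le q\le q_{JL}.
\end{equation}
Set
\begin{equation}\label{const}
b=\frac1{2N-4q},\qquad K=\frac qb,\qquad\gamma=\frac{N-2-\sqrt{(N-2)^2-4K}}2,\qquad\nu=\gamma-2(q-1).
\end{equation}
By \eqref{range}, $4K\le(N-2)^2$, and $\gamma$ is the smaller root of $\gamma(N-2-\gamma)=K$. Since $2q<(N-2)/2$ and $2q(N-2-2q)<K$, we have $\gamma>2q$, that is, $\nu>2$.

By \cite[Proposition 3.1]{FK}, which extends a result of Miyamoto \cite{Miy}, for $N\ge 3$ and $q<q_S$ there is a function $U$, of class $C^2$ for small $r>0$, such that
\begin{equation}\label{U}
U''+\frac{N-1}rU'+f(U)=0,\qquad F(U(r))=(b+o(1))\,r^2\quad\text{as }r\to0 .
\end{equation}
We fix such a singular solution. For $f(s)=e^s$ and $f(s)=s^p$ we take the explicit one, given by $F(U)=br^2$. Put
$$V(r)=\max_{0\le s\le U(r)}f'(s)$$
and consider the condition
\begin{equation}\tag{S}
\omega''+\frac{N-1}r\,\omega'+V\omega=0\ \text{ has a solution which is positive for small }r>0 .
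\end{equation}
For convex $f$ it says that $U$ is stable near the origin.

\begin{proposition}\label{stable}
Assume \eqref{f} and \eqref{range}. Condition {\rm(S)} holds in each of the following cases:
\begin{itemize}
\item[\rm(i)] $q<q_{JL}$;
\item[\rm(ii)] $f(s)=e^s$ or $f(s)=s^p$;
\item[\rm(iii)] $N=10$, and $\log f$ is convex and of class $C^2$ for large $s$.
\end{itemize}
Whenever {\rm(S)} holds, $\omega$ can be chosen so that $r\omega'/\omega\to-\gamma$ as $r\to0$.
\end{proposition}

\subsection{Main result: type II blow-up with prescribed points and rates}

\begin{theorem}\label{main}
Assume \eqref{f}, \eqref{range} and {\rm(S)}. Let $x_1,\dots,x_m\in\Omega$ be distinct and let $\ell_1,\dots,\ell_m>\nu/2$ be integers. There exist $r_0,T_0>0$ such that for each $T\in(0,T_0)$ there is a nonnegative $u_0\in C_c(\Omega)$ for which the solution of \eqref{eq} and its heights $h_i(t)=\max_{|x-x_i|\le r_0}u(x,t)$ satisfy the following.

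\medskip\noindent
1) (blow-up set and profile) The solution blows up at time $T$, and its blow-up set is $\{x_1,\dots,x_m\}$. For every $c>0$,
$$\frac{F(u(x,t))}{|x-x_i|^2}\to b\qquad\text{as }(x,t)\to(x_i,T)\text{ with }|x-x_i|\ge c\sqrt{T-t}.$$

\noindent
2) (type II rates) For each $i$,
$$\lim_{t\to T}\frac{\log F(h_i(t))}{\log(T-t)}=\frac{2\ell_i}\nu>1 .$$

\noindent
3) (sharp rates) If $q<q_{JL}$ and $f(s)=e^s$ or $f(s)=s^p$, then for $t$ near $T$
$$C^{-1}(T-t)^{2\ell_i/\nu}\le F(h_i(t))\le C(T-t)^{2\ell_i/\nu}.$$

\noindent
If $m=1$ and $\Omega$ is $\R^N$ or a ball centred at $x_1$, then $u_0$ can be taken radially symmetric and nonincreasing about $x_1$.
\end{theorem}

For $f(s)=e^s$ we have $F(s)=e^{-s}$ and $\nu=\gamma$, so Theorem A is a special case. Together with the theorem of Fujishima and Kan we obtain a dichotomy.

\begin{corollary}
Let $N\ge3$ and assume \eqref{f} with $q<q_S$. If $N\ge10$ and $q=q_{JL}$, assume also {\rm(S)}. Then problem \eqref{eq} in a ball has a radially nonincreasing solution with type II blow-up if and only if $N\ge10$ and $q\le q_{JL}$.
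\end{corollary}

\begin{remark}\rm
a) Neither convexity of $f$ nor a rate of convergence in \eqref{f} is required.

\smallskip\noindent
b) The nonlinearity of \cite{IRT} is covered for all $N\ge10$. For it, part 2) reads $h_i(t)^2\sim\frac{2\ell_i}\gamma|\log(T-t)|$.

\smallskip\noindent
c) For $f(s)=s^p$ the rates are those of \cite{HV2}. In this case the theorem adds to \cite{Co} all real $p\ge p_{JL}$ and several points with different rates, but it does not describe the shape of the peak.

\smallskip\noindent
d) We do not claim that the list of rates is exhaustive. We also leave undecided the borderline case $q=q_{JL}$ when (S) fails.
\end{remark}

\begin{remark}\rm
The mechanism behind the rates, namely convergence to the singular solution along a decaying Laguerre mode, is that of Herrero and Vel\'azquez \cite{HV2}. The control of finitely many unstable modes by a topological argument is classical, see \cite{BK,HV2,MZ}. Solutions with finitely many prescribed blow-up points were first constructed, for a power nonlinearity, by Merle \cite{Me}. The transformation used in \cite{IRT} originates in \cite{BCMR,FI}. Division by a positive solution of the linearized equation, which lowers the effective dimension, is familiar from \cite{BV}.
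\end{remark}

\section{Preliminary results}\label{s3}

\subsection{The generalized Cole--Hopf transformation}
For small $z>0$ put
$$\Phi(z)=F^{-1}(z),\qquad g(z)=f(\Phi(z))=-\Phi'(z),\qquad Q(z)=zf'(\Phi(z))=-\frac{zg'(z)}{g(z)}.$$
By \eqref{f}, $Q(z)\to q$ as $z\to0$. Hence $g$ is regularly varying at $0$ with index $-q$: we have $g(\lambda z)/g(z)\to\lambda^{-q}$ locally uniformly in $\lambda>0$, and $g(z)=z^{-q+o(1)}$. Since $\Phi''=Qg/z$, a positive function $z(x,t)$ and its transform $\bar u=\Phi(z)$ satisfy
$$\partial_t\bar u-\Delta\bar u-f(\bar u)=-g(z)\Big(\partial_tz-\Delta z+1+Q(z)\frac{|\nabla z|^2}z\Big).$$
Therefore $\Phi(z)$ is a supersolution as soon as
\begin{equation}\label{CH}
\partial_tz-\Delta z+1+Q(z)\frac{|\nabla z|^2}z\le0 .
\end{equation}
In \cite{IRT} this is used with $z=v^{-2}$, where $v$ solves a cubic heat equation. Here $z$ will be explicit.

\subsection{A weighted heat operator}\label{spec}
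Let $d=N-2\gamma$. Then $d\ge2$, with equality exactly when $q=q_{JL}$. Define
$$G(y)=|y|^{-2\gamma}e^{-|y|^2/4},\qquad\cL=\frac1G\,{\rm div}(G\nabla\,\cdot\,)=\Delta-\Big(\frac{2\gamma}{|y|^2}+\frac12\Big)y\cdot\nabla .$$
We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and the norm of $H=L^2(\R^N,G\,dy)$. For $n\ge0$ let $\kappa_n\ge0$ solve $\kappa_n(\kappa_n+d-2)=n(n+N-2)$. Let $Y_n$ be a spherical harmonic of degree $n$, and let $L_j^{(\cdot)}$ denote the Laguerre polynomials. Then
$$\varphi(y)=|y|^{\kappa_n}L_j^{(\kappa_n+d/2-1)}\big(|y|^2/4\big)\,Y_n(y/|y|)$$
solves $-\cL\varphi=(j+\kappa_n/2)\varphi$ in $\R^N\setminus\{0\}$. Spherical harmonics and Laguerre polynomials are complete, so we obtain an orthonormal basis $\{\varphi_j\}$ of $H$ with eigenvalues $\lambda_j\to\infty$. Since $d<N$, we have $\kappa_n>1$ for $n\ge1$. Thus $\nabla\varphi_j$ is bounded near $0$. Moreover
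\begin{equation}\label{eig}
|\varphi_j|+|y||\nabla\varphi_j|+|y|^2|D^2\varphi_j|\le C_j(1+|y|^{2\lambda_j}).
\end{equation}
The radial members of the basis are polynomials $P_0,P_1,\dots$, where $P_j$ has degree $2j$ and eigenvalue $j$. We choose their signs so that $P_j(0)>0$. Parseval's identity gives
\begin{equation}\label{pars}
\|\nabla\theta\|^2=-\langle\cL\theta,\theta\rangle=\sum_j\lambda_j\langle\theta,\varphi_j\rangle^2\qquad\text{for }\theta\in C_c^2(\R^N\setminus\{0\}).
\end{equation}

Since $d=2$ is allowed, we remove the origin with a logarithmic cut-off, as in \cite[Section 4]{IRT}. Fix $Z\in C_c^\infty(-2,2)$ with $0\le Z\le1$ and $Z=1$ on $[-1,1]$. For $0<\eps\le1$ put $\zeta_\eps(y)=Z(\eps\log|y|)$.

\begin{lemma}\label{cut}
For every $n\ge0$,
$$\lim_{\eps\to0}\int_{\R^N}\big(|\cL\zeta_\eps|+|\nabla\zeta_\eps|+|\nabla\zeta_\eps|^2\big)(1+|y|)^nG\,dy=0 .$$
\end{lemma}

\pf We have $|\nabla\zeta_\eps|\le C\eps/|y|$ and
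$$\cL\zeta_\eps=\frac{\eps^2Z''+\eps(d-2)Z'}{|y|^2}-\frac\eps2Z' .$$
The region $|y|>1$ contributes $O(\eps)$. The region $|y|<1$ contributes at most
$$C\eps+C\big(\eps^2+\eps(d-2)\big)\int_{e^{-2/\eps}}^{e^{-1/\eps}}\tau^{d-3}d\tau ,$$
which is $O(\eps)$ both for $d=2$ and for $d>2$. \qed

\section{The singular stationary solution}\label{s4}
The natural unit for deviations from $U$ is the function
$$k(r)=-rU'(r).$$
For $f(s)=e^s$ it equals $2$, and for $f(s)=s^p$ it is a multiple of $U$.

\begin{lemma}\label{Ulem}
The function $k$ is positive near $0$. As $r\to0$,
\begin{equation}\label{kas}
\frac{rk'}k\to-2(q-1),\qquad U\le r^{-2(q-1)+o(1)},\qquad\liminf\frac Uk>0,\qquad r^2V\to K .
\end{equation}
Moreover:
\begin{itemize}
\item[\rm(a)] For every $\eta'>0$ there is $\eta>0$ such that $r\le\eta$ and $|v-U(r)|\le\eta k(r)$ imply
$$v>0,\qquad\Big|\frac{F(v)}{br^2}-1\Big|\le\eta',\qquad r^2|f'(v)-V(r)|\le\eta'.$$
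\item[\rm(b)] For every $\eta>0$ there is $\lambda>1$ such that $U(r)-\eta k(r)\le\Phi(\lambda br^2)$ for small $r$.
\end{itemize}
\end{lemma}

\pf Integrating $-\Phi'=g$ we get $\Phi(z)\le z^{1-q+o(1)}$, which gives the bound on $U$. By \eqref{U}, $f(U(r))\sim g(br^2)$, and this is regularly varying with index $-2q>-N$. Hence
$$-r^{N-1}U'(r)=c+\int_0^r\tau^{N-1}f(U(\tau))\,d\tau .$$
Here $c=0$, because $U=o(r^{2-N})$. By l'Hospital's rule,
$$k(r)\sim\frac{r^2f(U(r))}{N-2q}\sim2br^2g(br^2).$$
The first limit in \eqref{kas} now follows from $rk'=r^2f(U)-(N-2)k$. For each $\lambda>0$ we also obtain
\begin{equation}\label{gap}
\frac{U(r)-\Phi(\lambda br^2)}{k(r)}=\frac1{k(r)}\int_{F(U(r))}^{\lambda br^2}g(z)\,dz\ \longrightarrow\ \frac12\int_1^\lambda\tau^{-q}d\tau .
\end{equation}
This gives $\liminf U/k>0$, statement (b), and the first two assertions of (a). Finally, $f'(s)\sim q/F(s)$ and $1/F$ increases to infinity, so
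\begin{equation}\label{maxf}
\max_{[0,s]}f'\sim\max_{[0,s]}|f'|\sim\frac q{F(s)}\qquad\text{as }s\to\infty .
\end{equation}
This gives $r^2V\to q/b=K$ and the last assertion of (a). \qed

\noindent{\bf Proof of Proposition \ref{stable}.}
Put $\tau=-\log r$. Positive solutions $\omega$ correspond, through $w=-r\omega'/\omega$, to solutions of
\begin{equation}\label{ric}
\frac{dw}{d\tau}=-w^2+(N-2)w-r^2V=-(w-\gamma)(w-\gamma_+)+o(1)\qquad(\tau\to\infty),
\end{equation}
where $\gamma_+=N-2-\gamma$ and the term $o(1)$ does not depend on $w$.

Let $q<q_{JL}$, so that $\gamma<\gamma_+$. Let $I$ be a compact interval centred at $\gamma$ which does not contain $\gamma_+$. For large $\tau$ it is invariant under the backward flow of \eqref{ric}. A limit of the solutions with $w(n)=\gamma$, $n\to\infty$, therefore stays in $I$ for all large $\tau$. It converges to $\gamma$, since a solution which is at a fixed positive distance from $\gamma$ at a late enough time leaves $I$. This proves (i) and the last statement in this case.

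Let $q=q_{JL}$ and assume (S). Then $w$ exists for all large $\tau$ and $dw/d\tau=-(w-\gamma)^2+o(1)$. Fix $\eta>0$. At late times $dw/d\tau\le-\frac12(w-\gamma)^2$ whenever $|w-\gamma|\ge\eta$. Hence eventually $w\le\gamma+\eta$. Also $w>\gamma-\eta$ at late times, for otherwise $w$ would reach $-\infty$ in finite time. Thus $w\to\gamma$.

In case (ii) we have $V=K/r^2$, and we take $\omega=r^{-\gamma}$. Case (iii) is proved in the Appendix. \qed

We fix $\omega$ as in Proposition \ref{stable} and write $\tilde\gamma(r)=-r\omega'/\omega$. By \eqref{kas},
\begin{equation}\label{omk}
\frac\omega k=r^{-\nu+o(1)},\qquad\frac U\omega\to0\qquad\text{as }r\to0 .
\end{equation}
If $\tilde u$ and $u$ solve $\partial_tu-\Delta u=f(u)$ near the origin, then $\chi=(\tilde u-u)/\omega$ solves
\begin{equation}\label{chi}
\partial_t\chi=\cA\chi-W\chi\qquad(x\ne0),
\end{equation}
where, with $r=|x|$,
\begin{equation}\label{W}
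\cA=\Delta-\frac{2\tilde\gamma(r)}{r^2}\,x\cdot\nabla,\qquad W=V-\int_0^1f'\big(u+\tau(\tilde u-u)\big)\,d\tau .
\end{equation}
By the definition of $V$, we have $W\ge0$ wherever $0\le u,\tilde u\le U$.

\section{Supersolutions and a priori estimates}\label{s5}
We first fix the constants. Choose $\mu,\sigma,L,\Lambda$ with
$$\frac\nu2<\mu<\mu(1+2\sigma)<\min_i\ell_i,\qquad L=\max_i\ell_i+2,\qquad\Lambda\in(L-1,L)\setminus\{\lambda_j\}.$$
Choose $y_0,c_0\in(0,1)$ with
\begin{equation}\label{y0}
Ly_0^2\le1,\qquad P_{\ell_i}(y)\ge4c_0\quad\text{for }|y|\le y_0\text{ and all }i .
\end{equation}
Take $r_0\in(0,1)$ so small that the closed balls $\overline{B_{2r_0}(x_i)}$ are disjoint and contained in $\Omega$, that $0<Q(z)\le q+1$ for $z\le br_0^2$, and that for $0<r\le r_0$
\begin{equation}\label{r0}
\begin{gathered}
0<U\le\Phi(br^2/2),\qquad0<\omega\le kr^{-2\mu},\qquad|\tilde\gamma-\gamma|\le\tfrac12,\\
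r^2|f'(v)|\le32K\quad\text{for }0\le v\le\Phi(br^2/16).
\end{gathered}
\end{equation}
This is possible by \eqref{U}, \eqref{maxf} and \eqref{omk}. One more smallness condition on $r_0$, independent of $T$, is imposed after \eqref{vb}. The number $Y\ge2$ is fixed as large as Lemma \ref{outer} and \eqref{Gn} require; it depends only on $N,q,L$. The time $T$ is chosen last, and we always assume $Y^2T<r_0^2$.

Let $X$ be the set of {\it centres}. It is a single point in Section \ref{s6}, and $\{x_1,\dots,x_m\}$ afterwards. We put $r=\min\{{\rm dist}(x,X),r_0\}$ and regard $U,k,\omega$ as functions of this $r$. When we work near one centre, we move it to the origin and use the variables
$$y=\frac x{\sqrt{T-t}},\qquad s=-\log(T-t)\ge s_0:=-\log T .$$
The {\it inner region} is $\{|y|\le y_0\}$, the {\it annulus} is $\Sigma_0=\{y_0\le|y|\le Y\}$, and the {\it outer region} is $\{x\in\Omega:r\ge Y\sqrt{T-t}\}$.

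\subsection{Supersolutions}

\begin{lemma}\label{outer}
Let $Y$ be large, depending on $N$ and $q$. Let $u$ solve \eqref{eq} on $[0,t_1)$, where $t_1\le T$. Assume that $u\le\Phi(br^2/2)$ in the outer region at $t=0$, and on $\{r=Y\sqrt{T-t}\}$ for $t<t_1$. Then $u\le\Phi(br^2/16)$ in the outer region for $t<t_1$.
\end{lemma}

\pf Take $\pi\in C^2([0,1])$, equal to $\tau^2$ near $0$ and constant near $1$, with $\tau^2/4\le\pi(\tau)\le\tau^2$. Put
$$z=\tfrac14br_0^2\,\pi(r/r_0)+\kappa(T-t).$$
The quantities $|\Delta z|$ and $|\nabla z|^2/z$ are bounded by a constant $C(N,q)$. Let $\kappa=1+(q+2)C(N,q)$ and $Y^2\ge4\kappa/b$. In the outer region we then have $br^2/16\le z\le br^2/2$, and \eqref{CH} holds. The comparison principle gives $u\le\Phi(z)$ there. \qed

The next lemma bounds the height of a solution in terms of its distance from $U$ on the sphere $|y|=y_0$.

\begin{lemma}\label{inner}
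For each $\delta\in(0,\frac12]$ there is $\tau_\delta>0$ with the following property. Let $0<T-t_0\le\tau_\delta$, and let $u$ be a solution with $u(t_0)<U$ in the inner region. Then there is $A_0>0$, depending on $\delta$, $T-t_0$ and $u(t_0)$, such that the following holds. If $u$ exists on $[t_0,t_1)$ with $t_1<T$, and
$$U-u\ge A\omega\quad\text{for }|y|=y_0,\ t_0\le t<t_1,\qquad\text{where }0<A\le\min\{A_0,(T-t_1)^\mu\},$$
then
$$u<U\quad\text{and}\quad u\le\Phi\big(A^{2/(\nu-2\delta)}\big)\qquad\text{for }|y|\le y_0,\ t_0\le t<t_1 .$$
\end{lemma}

\pf Since $U\to\infty$ at the origin, the inequality $u<U$ follows from the strong comparison principle.

{\it Step 1: the gap is carried inwards.} Let $\Theta(r)=r^\delta\omega(r)/k(r)$, so that $r\Theta'/\Theta\to\delta-\nu<0$. By Lemma \ref{Ulem}(a) we can choose $\tau_\delta$ and $\eta>0$ such that, for $r\le\sqrt{\tau_\delta}$, the function $\Theta$ is decreasing, $|\tilde\gamma-\gamma|\le\delta/4$, and
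\begin{equation}\label{small}
r^2|f'(v)-V(r)|\le\delta^2/2\qquad\text{if }|v-U(r)|\le\eta k(r).
\end{equation}
The function $u(t_0)$ is bounded and $\liminf U/k>0$. After decreasing $\eta$ we thus have $u(t_0)\le U-\eta k$ in the inner region.

Define $\rho$ by $A\Theta(\rho)=\eta$. Then $\rho=A^{1/(\nu-\delta)+o(1)}$ as $A\to0$. For small $A_0$ this gives
$$2\rho<y_0A^{1/\nu}\le y_0\sqrt{T-t_1}.$$
For $r\ge\rho$ put
$$\underline\chi=A(r^\delta-\rho^\delta),\qquad\bar u=U-\omega\underline\chi .$$
We have $0\le\omega\underline\chi\le A\Theta k\le\eta k$. Since $d\ge2$,
$$\cA\underline\chi=A\delta(\delta+N-2-2\tilde\gamma)r^{\delta-2}\ge\frac{\delta^2}2\,\frac{\underline\chi}{r^2}.$$
Let $W$ be given by \eqref{W} for the pair $U,\bar u$. By \eqref{small},
$$-\Delta\bar u-f(\bar u)=\omega(\cA\underline\chi-W\underline\chi)\ge0 .$$
We have $u\le\bar u$ at $t=t_0$, on $r=\rho$ (where $\bar u=U$), and on $|y|=y_0$ (where $\underline\chi\le A$). Hence $u\le\bar u$ for $\rho\le r\le y_0\sqrt{T-t}$. Since $\Theta(2\rho)/\Theta(\rho)\to2^{\delta-\nu}$, for small $A_0$ we get
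\begin{equation}\label{2rho}
u\le U-2^{-\nu}(1-2^{-\delta})\,\eta k\qquad\text{for }r=2\rho,\ t_0\le t<t_1 .
\end{equation}

{\it Step 2: the singularity is removed.} By \eqref{2rho} and Lemma \ref{Ulem}(b), there is $\lambda>1$, independent of $A$, such that $u\le\Phi(4\lambda b\rho^2)$ on $r=2\rho$. For $r\le2\rho$ put
$$z=\frac{\lambda+1}2\,br^2+2(\lambda-1)b\rho^2 .$$
Then $z\le4\lambda b\rho^2$. For small $\rho$,
$$-\Delta z+1+Q(z)\frac{|\nabla z|^2}z\le1-\frac{\lambda+1}2\cdot\frac{2N-4Q(z)}{2N-4q}<0 ,$$
and $\Phi(z)\ge\sup u(t_0)$. By \eqref{CH} and comparison, $u\le\Phi(z)$ for $r\le2\rho$. In the rest of the inner region $u<U\le U(2\rho)$. Altogether
\begin{equation}\label{core}
u\le\Phi(c\rho^2)\qquad\text{for }|y|\le y_0,\ t_0\le t<t_1,
\end{equation}
with $c>0$ independent of $A$ and $t_1$. For small $A_0$ we have $c\rho^2\ge A^{2/(\nu-2\delta)}$. \qed

\begin{definition}[Trapped solution]
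A nonnegative solution is trapped on a time interval if, on this interval, $u\le U$ in the inner regions and $u\le\Phi(br^2/16)$ wherever $r>0$. We also regard $U$ itself as a trapped solution in $\{0<|x|\le r_0\}$.
\end{definition}

\begin{proposition}\label{trap}
Let $C_0>0$, and let $T$ be small depending on $C_0$. Assume that
\begin{equation}\label{data}
u_0<U\ \text{ for }r\le y_0\sqrt T,\qquad u_0\le\Phi(br^2/2)\ \text{ for }r\ge y_0\sqrt T .
\end{equation}
Assume that the solution exists on $[0,t_1)$, where $t_1<T$, and that for some $A>0$ and around every centre
\begin{equation}\label{ann}
|U-u|\le C_0e^{-\mu s}\omega\ \text{ on }\Sigma_0,\qquad U-u\ge A\omega\ \text{ on }|y|=y_0\qquad(0\le t<t_1).
\end{equation}
Then $u$ is trapped and bounded on $[0,t_1)$, and $u<U$ in the inner regions. In particular $u$ extends beyond $t_1$.
\end{proposition}

\pf By \eqref{omk}, $|U-u|/k\le e^{-(\mu-\nu/2+o(1))s}$ on $\Sigma_0$. For small $T$, Lemma \ref{Ulem}(a) gives $u\le\Phi(br^2/2)$ there. Now apply Lemma \ref{outer}. Then apply Lemma \ref{inner} with $\delta=\frac12$ and $t_0=0$, after decreasing $A$ if necessary. \qed

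\subsection{The difference of two trapped solutions}
Let $\tilde u,u$ be trapped, and let $\chi=(\tilde u-u)/\omega$ for $0<|x|\le r_0$. By \eqref{W}, \eqref{r0} and \eqref{omk},
\begin{equation}\label{Wb}
r^2|W|\le64K,\qquad W\ge0\ \text{ and }\ |\chi|\le U/\omega\ \text{ for }|y|\le y_0,\qquad|\chi|\le C(r_0)\ \text{ for }r=r_0 .
\end{equation}
In particular $\chi\to0$ as $x\to0$. We use two supersolutions of \eqref{chi}. In the inner region take
$$\Gamma_0=(T-t)^{L-1}\big(2y_0^2(T-t)-r^2\big).$$
It is comparable to $(T-t)^L$ there. Since $N-2\tilde\gamma\ge1\ge Ly_0^2$,
$$\partial_t\Gamma_0-\cA\Gamma_0+W\Gamma_0\ge2(T-t)^{L-1}(N-2\tilde\gamma-Ly_0^2)\ge0 .$$
For $Y\sqrt{T-t}\le|x|\le r_0$ and $n\in\{\mu,L\}$ take
\begin{equation}\label{Gn}
\Gamma_n=r^{2n}-\kappa'(T-t)r^{2n-2},\qquad\text{with }Y^2\ge2\kappa'.
\end{equation}
There $r^{2n}/2\le\Gamma_n\le r^{2n}$ and $\partial_t\Gamma_n=\kappa'r^{2n-2}$. Also $|\cA\Gamma_n|+|W|\Gamma_n\le C(N,q,L)r^{2n-2}$, with a constant independent of $\kappa'$. So $\Gamma_n$ is a supersolution for $\kappa'=C(N,q,L)$.

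The function $\xi(y,s)=\chi(x,t)$ satisfies
\begin{equation}\label{xi}
\partial_s\xi=\cL\xi+E,\qquad E=\frac{2(\gamma-\tilde\gamma)}{|y|^2}\,y\cdot\nabla\xi-e^{-s}W\xi .
\end{equation}

\begin{definition}[Controlled pair]\label{ctrl}
Let $M_0>0$. Let $a$ be a function on $[s_0,S]$ such that $e^{Ls}a(s)$ is nondecreasing and $e^{-Ls}\le a(s)\le e^{-\mu s}$. A pair $\tilde u,u$ of trapped solutions is controlled by $a$ on $[s_0,S]$, with constant $M_0$, if for $0<|x|\le r_0$:
\begin{itemize}
\item[\rm(C1)] $|U-\tilde u|\le M_0e^{-\mu s}(1+|y|^{2L})\,\omega$ for all $s\in[s_0,S]$;
\item[\rm(C2)] $|\xi|\le M_0a(s)(1+|y|^{2L})$ whenever $s=s_0$ or $y\in\Sigma_0$;
\item[\rm(C3)] for $s=s_0$ and $|y|\ge T^\sigma$, the function $\xi$ is $C^2$ and $|\nabla\xi|+|D^2\xi|\le M_0a(s_0)(|y|^{-2}+|y|^{2L})$.
\end{itemize}
\end{definition}

\begin{proposition}\label{lin}
For a controlled pair the following hold on $[s_0,S]$. All constants depend on $M_0$, but not on $T$, $S$, $a$ or the pair.
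\begin{itemize}
\item[\rm(i)] There is $M$ such that $|\xi|\le Ma(s)(1+|y|^{2L})$ for $0<|x|\le r_0$.
\item[\rm(ii)] For each compact $\Sigma\subset\R^N\setminus\{0\}$ there are $C_\Sigma,s_\Sigma$ such that $|\nabla\xi|\le C_\Sigma a(s)$ on $\Sigma$ if $s\ge s_\Sigma$.
\item[\rm(iii)] Let $\eta>0$, and let $\eps$ be small depending on $\eta$. Put $\theta=\zeta_\eps\xi$ and $\alpha_j=\langle\theta,\varphi_j\rangle$. There is $s_*=s_*(\eta,\eps)$ such that for $s\ge s_*$
\begin{equation}\label{ode}
|\alpha_j'+\lambda_j\alpha_j|\le\eta a\quad\text{if }\lambda_j\le L,\qquad\frac12\frac d{ds}\|\theta\|^2\le-\sum_j\lambda_j\alpha_j^2+\eta a^2 .
\end{equation}
\end{itemize}
\end{proposition}

\pf (i) Fix $s_1\in[s_0,S]$ and put $A=e^{Ls_1}a(s_1)\ge1$. For $s\le s_1$ we have $a(s)\le A(T-t)^L$. By (C2) and \eqref{Wb}, $|\chi|\le CA\Gamma_0$ on the parabolic boundary of the inner region and near $x=0$. Likewise $|\chi|\le CA\Gamma_L$ on the parabolic boundary of $\{Y\sqrt{T-t}\le|x|\le r_0\}$. The maximum principle extends both bounds to the interior. At $s=s_1$ we have $A(T-t)^L=a(s_1)$ and $Ar^{2L}=a(s_1)|y|^{2L}$, which proves (i).

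(ii) For large $s$, the linear equation \eqref{xi} holds on a fixed neighbourhood of $\Sigma$, and its coefficients are uniformly bounded there by \eqref{Wb}. On this neighbourhood, (i) gives $|\xi(\cdot,s')|\le Ca(s)$ for $\max\{s_0,s-1\}\le s'\le s$. If $s\ge s_0+1$, the claim follows from interior parabolic $L^p$ estimates. Otherwise $s_0>s_\Sigma-1$. For large $s_\Sigma$ the neighbourhood then lies in $\{|y|>T^\sigma\}$, and by (C3) the estimates hold up to the initial time. They also show that $\nabla\xi$ is continuous up to that time.

(iii) Write $\zeta=\zeta_\eps$. Integration by parts in \eqref{xi} gives
\begin{align}
\alpha_j'+\lambda_j\alpha_j&=\langle\xi,\ \varphi_j\cL\zeta+2\nabla\zeta\cdot\nabla\varphi_j\rangle+\langle E,\zeta\varphi_j\rangle,\label{id1}\\
\frac12\frac d{ds}\|\theta\|^2+\|\nabla\theta\|^2&=\|\xi\nabla\zeta\|^2+\langle E,\zeta^2\xi\rangle .\notag
\end{align}
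By (i) and Lemma \ref{cut}, for small $\eps$ the first terms on the right are at most $\eta a/2$ and $\eta a^2/2$ in absolute value. Fix such an $\eps$ and let $\Sigma={\rm supp}\,\zeta$. By (C1), (i) and \eqref{omk},
$$\frac{|U-\tilde u|+|U-u|}k\le e^{-(\mu-\nu/2+o(1))s}\qquad\text{on }\Sigma .$$
Lemma \ref{Ulem}(a) shows that $e^{-s}W=r^2W/|y|^2\to0$ on $\Sigma$ as $s\to\infty$. Also $\tilde\gamma\to\gamma$ on $\Sigma$. With (i) and (ii) we get $\sup_\Sigma|E|=o(1)\,a(s)$, uniformly over all controlled pairs. Now \eqref{ode} follows from \eqref{pars}. \qed

\section{Existence result: the radial case}\label{s6}

\begin{proposition}\label{rad}
Let $\ell\in\{\ell_1,\dots,\ell_m\}$ and $X=\{0\}$. Consider \eqref{eq} in $\R^N$ or in a ball $B_R(0)$ with $R>2r_0$. For every small $T$ there is a continuous, nonnegative, radially nonincreasing datum, supported in $\overline{B_{2r_0}(0)}$, whose solution $u$ exists and is trapped on $[0,T)$. Moreover there is a decreasing function $a$ on $[s_0,\infty)$ such that
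\begin{equation}\label{a}
e^{-(\ell+1/2)s}\le a(s)\le e^{-\mu s},\qquad\lim_{s\to\infty}\frac{\log a(s)}s=-\ell ,
\end{equation}
and, with $M$ independent of $T$,
\begin{equation}\label{radb}
|U-u|\le Ma(s)(1+|y|^{2L})\,\omega\ \text{ for }0<|x|\le r_0,\qquad U-u\ge2c_0a(s)\,\omega\ \text{ for }|y|=y_0 .
\end{equation}
\end{proposition}

\pf We use small numbers $\delta,\eta,\eps,T$, chosen in this order.

\smallskip
{\it Step 1: the initial data.} For $\beta=(\beta_0,\dots,\beta_{\ell-1})\in\R^\ell$ with $|\beta|\le2\delta\le1$, put
$$P^\beta=P_\ell+\sum_{j<\ell}\beta_jP_j,\qquad v_\beta(r)=U(r)-T^\ell\omega(r)P^\beta(r/\sqrt T).$$
We take $\delta$ so small that $|P^\beta-P_\ell|\le c_0/2$ for $|y|\le Y$. By \eqref{r0},
\begin{equation}\label{vb}
\frac{|v_\beta-U|+r|v_\beta'-U'|}k\le C\,\frac{T^\ell+r^{2\ell}}{r^{2\mu}}\le C\big(T^{\ell-\mu(1+2\sigma)}+r_0^{2(\ell-\mu)}\big)\quad\text{for }T^{\sigma+1/2}\le r\le r_0 ,
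\end{equation}
where $C=C(N,q,\ell)$. Recall that $rU'=-k$. By Lemma \ref{Ulem}(a), if $r_0$ and $T$ are small, then
\begin{equation}\label{vb2}
v_\beta>0,\qquad v_\beta'<0,\qquad v_\beta\le\Phi(br^2/2)\qquad\text{for }T^{\sigma+1/2}\le r\le r_0 .
\end{equation}
We may assume $T^\sigma<y_0$. For $r\le y_0\sqrt T$ we have $v_\beta\le U-3c_0T^\ell\omega$. So $v_\beta<U$ there, and $v_\beta\to-\infty$ as $r\to0$, uniformly in $\beta$. Define
$$u_0^\beta(x)=\sup_{|x|<\tau\le r_0}v_\beta(\tau)\ \text{ for }|x|<r_0,\qquad u_0^\beta(x)=v_\beta(r_0)\Big(2-\frac{|x|}{r_0}\Big)_+\ \text{ for }|x|\ge r_0 .$$
This function is continuous, nonnegative and radially nonincreasing. It depends continuously on $\beta$ in $L^\infty$, and it satisfies \eqref{data}. Let $u$ be its solution, which is radial, and let $\xi=(U-u)/\omega$. Then
\begin{equation}\label{init}
\xi(\cdot,s_0)=T^\ell P^\beta\ \text{ for }T^\sigma\le|y|\le r_0/\sqrt T,\qquad0<\xi(\cdot,s_0)\le T^\ell P^\beta\ \text{ for }0<|y|\le T^\sigma .
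\end{equation}

\smallskip
{\it Step 2: the bootstrap conditions.} We define $a(s)$, $B(s)\in\R^\ell$ and $D(s)$ by
$$\theta=\zeta_\eps\xi=a\Big(P_\ell+\sum_{j<\ell}B_jP_j\Big)+\theta^+,\qquad\theta^+\perp P_0,\dots,P_\ell,\qquad D=\frac{\|\theta^+\|}a .$$
For $T$ small depending on $\eps$, we have $\theta(s_0)=T^\ell\zeta_\eps P^\beta$. As $\eps\to0$, $\zeta_\eps P^\beta\to P^\beta$ in $H$, uniformly in $\beta$. Thus for small $\eps$ we have $\zeta_\eps=1$ on $\Sigma_0$ and, at $s=s_0$,
\begin{equation}\label{start}
\tfrac12T^\ell\le a\le2T^\ell,\qquad|B-\beta|\le\tfrac\delta2,\qquad D\le\tfrac\delta2,\qquad|\xi-aP_\ell|\le c_0a\ \text{ on }\Sigma_0 .
\end{equation}
Let $\eta_0=\frac12\min\{1,\ell-\mu\}$. Consider the conditions
\begin{equation}\label{boot}
a>0,\qquad|a'+\ell a|\le\eta_0a,\qquad|\xi-aP_\ell|\le2c_0a\ \text{ on }\Sigma_0,\qquad D\le\delta,\qquad|B|\le\delta .
\end{equation}
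Suppose that $u$ exists and satisfies \eqref{boot} on $[s_0,S)$, with $S<\infty$. Then $a$ is decreasing and $e^{Ls}a$ is increasing. For small $T$, \eqref{start} gives the two inequalities in \eqref{a}. By \eqref{y0}, $\xi\ge2c_0a$ on $|y|=y_0$. Proposition \ref{trap} shows that $u$ is trapped and extends beyond $S$. By \eqref{init}, the pair $U,u$ is controlled by $a$ on $[s_0,S]$, with a constant $M_0$ independent of $\delta,\eta,\eps,T$. So Proposition \ref{lin} applies. We take $T$ so small that $s_0$ exceeds the thresholds $s_{\Sigma_0}$ and $s_*(\eta,\eps)$.

\smallskip
{\it Step 3: only the last condition can fail.} The gradient of $\xi/a-P_\ell$ is bounded on $\Sigma_0$, independently of $\delta,\eta,\eps,T$. Also $\|\theta/a-P_\ell\|^2=|B|^2+D^2\le2\delta^2$. Hence we can fix $\delta$ so small that
$$|\xi-aP_\ell|\le c_0a\qquad\text{on }\Sigma_0 .$$
The function $\theta^+$ is radial, so it contains only eigenvalues $\ge\ell+1$. Subtracting the first $\ell+1$ modes in \eqref{ode}, we get
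$$|a'+\ell a|\le\eta a,\qquad|B_j'-(\ell-j)B_j|\le2\eta,\qquad\frac12\frac d{ds}\|\theta^+\|^2\le-(\ell+1)\|\theta^+\|^2+C\eta a^2 .$$
Therefore, with $C=C(\ell)$,
$$\frac12\frac d{ds}|B|^2\ge|B|^2-C\eta,\qquad\frac12\frac d{ds}D^2\le-D^2+C\eta .$$
Fix $\eta\le\eta_0/2$ with $C\eta\le\delta^2/4$. Then $D\le\delta/2$ on $[s_0,S]$. So the first four conditions in \eqref{boot} hold strictly on $[s_0,S]$, and
\begin{equation}\label{trans}
\frac d{ds}|B|^2>0\qquad\text{whenever }|B|=\delta .
\end{equation}
The same conclusions hold at $s=s_0$ if $|B(s_0)|\le\delta$, because \eqref{init} and \eqref{start} make the pair controlled on $[s_0,s_0]$. Note also that $a'$ is continuous, by \eqref{id1}. We now fix $\eps$ as small as required above, and such that
\begin{equation}\label{tail}
M\int_{\{|\log|y||>1/\eps\}}(1+|y|^{2L})|P_\ell|\,G\,dy\le\frac12 .
\end{equation}

\smallskip
{\it Step 4: the choice of $\beta$.} If $|B(s_0)|\ge\delta$, put $S(\beta)=s_0$. Otherwise let $S(\beta)$ be the supremum of those $S$ for which $u$ exists and satisfies \eqref{boot} on $[s_0,S)$. Suppose that $S(\beta)<\infty$ for all $|\beta|\le2\delta$. By Steps 2 and 3, the solution extends beyond $S(\beta)$, and $S(\beta)$ is the first time at which $|B|\ge\delta$. Continuous dependence on the data and \eqref{trans} show that $S(\beta)$ is continuous.

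Hence $\Psi(\beta)=B(S(\beta))$ is a continuous vector field without zeros on the ball $\{|\beta|\le2\delta\}$. On the boundary of this ball, \eqref{start} gives $S(\beta)=s_0$ and $\Psi(\beta)\cdot\beta>0$. This contradicts Brouwer's theorem. So $S(\beta)=\infty$ for some $\beta$. The corresponding solution satisfies \eqref{radb}, by Proposition \ref{lin}(i) and \eqref{boot}.

\smallskip
{\it Step 5: the exponent.} Let $\eta'>0$, and let $\eps'<\eps$ be so small that Proposition \ref{lin}(iii) holds with $\eta',\eps'$. For large $s$ put $\tilde a=\langle\zeta_{\eps'}\xi,P_\ell\rangle$. By \eqref{tail}, $|\tilde a-a|\le a/2$. Hence $|\tilde a'+\ell\tilde a|\le2\eta'\tilde a$ for large $s$, and
$$\limsup_{s\to\infty}\Big|\frac{\log a(s)}s+\ell\Big|\le2\eta'.$$
Since $\eta'$ is arbitrary, \eqref{a} follows. \qed

\section{Existence result: general domains}\label{s7}
Now let $X=\{x_1,\dots,x_m\}$. Let $u_i$ be the solution in $\R^N$ given by Proposition \ref{rad} for $\ell=\ell_i$, translated to the centre $x_i$, and let $a_i$ be the corresponding function in \eqref{a}. All the $u_i$ have the same $T$.

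A nonradial eigenfunction of $-\cL$ may have the eigenvalue $\ell_i$. This happens for $f(s)=e^s$ and $N=11$. For this reason we compare $u$ with $u_i$ rather than with $U$, and make the difference decay at the rate $\Lambda$, which is not an eigenvalue.

\begin{proposition}\label{glue}
For every small $T$ there is a nonnegative $u_0\in C_c(\Omega)$ whose solution exists and is trapped on $[0,T)$, satisfies $u<U$ in the inner regions, and satisfies around each $x_i$
\begin{equation}\label{final}
|U-u|\le Ca_i(s)(1+|y|^{2L})\,\omega\ \text{ for }0<|x-x_i|\le r_0,\qquad U-u\ge c_0a_i(s)\,\omega\ \text{ for }|y|=y_0 .
\end{equation}
\end{proposition}

\pf We choose new small numbers $\delta,\eta,\eps,T$, again in this order. Let $J=\{j:\lambda_j<\Lambda\}$ and $a(s)=e^{-\Lambda s}$. Since $\Lambda>\ell_i+1$, \eqref{a} gives
\begin{equation}\label{aa}
a(s)\le c_0a_i(s)\qquad\text{for }s\ge s_0,
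\end{equation}
if $T$ is small. For $\beta=(\beta_{ij})_{1\le i\le m,\,j\in J}$ with $|\beta|\le2\delta\le1$, put
$$u_0^\beta(x)=\sum_{i=1}^m\Big[u_i(x,0)-T^\Lambda\omega(|x-x_i|)\sum_{j\in J}\beta_{ij}\,(\zeta_\eps\varphi_j)\Big(\frac{x-x_i}{\sqrt T}\Big)\Big].$$
The summands have disjoint supports in $\Omega$. Where $y\in{\rm supp}\,\zeta_\eps$, \eqref{init} and \eqref{omk} give $|U-u_0^\beta|/k\to0$ as $T\to0$. If in addition $|y|\le y_0$, then $U-u_0^\beta\ge(3c_0T^{\ell_i}-CT^\Lambda)\omega>0$. Elsewhere $u_0^\beta=\sum_iu_i(\cdot,0)$. Thus for small $T$ the datum is nonnegative and satisfies \eqref{data}.

Let $u$ be its solution in $\Omega$. In the variables centred at $x_i$ put $\xi_i=(u_i-u)/\omega$, and write
$$\zeta_\eps\xi_i=a\sum_{j\in J}B_{ij}\varphi_j+\theta_i^+,\qquad\theta_i^+\perp\varphi_j\ \ (j\in J),\qquad D^2=a^{-2}\sum_i\|\theta_i^+\|^2 .$$
We have $\xi_i(\cdot,s_0)=a(s_0)\zeta_\eps\sum_j\beta_{ij}\varphi_j$. So for small $\delta$ and $\eps$, at $s=s_0$,
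\begin{equation}\label{start2}
|B-\beta|\le\tfrac\delta2,\qquad D\le\tfrac\delta2,\qquad|\xi_i|\le\tfrac a2\ \text{ on }\Sigma_0 .
\end{equation}
Suppose that $u$ exists on $[s_0,S)$, with $S<\infty$, and satisfies there
\begin{equation}\label{boot2}
|\xi_i|\le a\ \text{ on }\Sigma_0\ \text{ for all }i,\qquad D\le\delta,\qquad|B|\le\delta .
\end{equation}
We have $U-u=(U-u_i)+\omega\xi_i$. By \eqref{radb} and \eqref{aa}, $U-u\ge c_0a_i\omega$ on $|y|=y_0$, and \eqref{ann} holds with $C_0$ independent of $T$. By Proposition \ref{trap}, $u$ is trapped and extends beyond $S$. Each pair $u_i,u$ is controlled by $a$, with a constant independent of $\delta,\eta,\eps,T$. Indeed, (C1) follows from \eqref{a} and \eqref{radb}, while (C2) and (C3) follow from \eqref{eig} and \eqref{boot2}.

We apply Proposition \ref{lin}. The gradient of $\xi_i/a$ is uniformly bounded on $\Sigma_0$, and $\|\zeta_\eps\xi_i/a\|^2\le2\delta^2$. For small $\delta$ this gives $|\xi_i|\le a/2$ on $\Sigma_0$. Let $g_0=\min_j|\lambda_j-\Lambda|>0$. From \eqref{ode} we get
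$$\frac12\frac d{ds}|B|^2\ge g_0|B|^2-C\eta,\qquad\frac12\frac d{ds}D^2\le-g_0D^2+C\eta ,$$
where $C$ depends only on $m$ and $J$. Take $C\eta\le g_0\delta^2/4$. Then $D\le\delta/2$ on $[s_0,S]$, and \eqref{trans} holds.

So \eqref{boot2} can only be lost through a transversal crossing of $|B|=\delta$. Define the exit time $S(\beta)$ as in Step 4 above. If it were finite for all $|\beta|\le2\delta$, then $\Psi(\beta)=B(S(\beta))$ would be continuous and without zeros, and by \eqref{start2} it would satisfy $\Psi(\beta)\cdot\beta>0$ for $|\beta|=2\delta$. This is impossible. Hence for some $\beta$ the conditions \eqref{boot2} hold for all $s\ge s_0$. The first estimate in \eqref{final} then follows from \eqref{radb}, \eqref{aa} and Proposition \ref{lin}(i). The second was shown above. \qed

\section{Blow-up rate and profile}\label{s8}
Let $u$ be the solution of Proposition \ref{glue}. In the radial situation of Theorem \ref{main} we take instead the solution of Proposition \ref{rad}, which has the same properties. We fix a centre $x_i$, move it to the origin, and drop the index $i$ from $\ell_i$, $a_i$ and $h_i$.

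\medskip\noindent{\bf Proof of Theorem \ref{main}.\,2)}
Let $\delta\in(0,\frac12]$ satisfy $\nu+\delta<2\ell$. Take $x$ with $r=|x|=a(s)^{1/(\nu+\delta)}$. By \eqref{a}, this point lies in the inner region for large $s$. By \eqref{final} and \eqref{omk},
$$\frac{|U-u|}k\le Ca\,r^{-\nu-\delta/2}\to0$$
at this point. Lemma \ref{Ulem}(a) gives
\begin{equation}\label{up}
F(h(t))\le F(u(x,t))\le2b\,a(s)^{2/(\nu+\delta)}\qquad\text{for large }s .
\end{equation}
For the opposite bound fix $t_0\in[0,T)$ with $T-t_0\le\tau_\delta$. Since $a$ decreases to $0$ and $a(s)\le(T-t)^\mu$, for $t$ near $T$ we can apply Lemma \ref{inner} with $t_1=t$ and $A=c_0a(s)$. Outside the inner region we have $F(u)\ge by_0^2(T-t)/16$, because $u$ is trapped. Hence
\begin{equation}\label{low}
F(h(t))\ge\big(c_0a(s)\big)^{2/(\nu-2\delta)}\qquad\text{for large }s .
\end{equation}
By \eqref{a}, $a(s)=(T-t)^{\ell+o(1)}$. We conclude by letting $\delta\to0$ in \eqref{up} and \eqref{low}. \qed

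\noindent{\bf Proof of Theorem \ref{main}.\,1)}
By part 2), $h_i(t)\to\infty$ for each $i$. Since $u\le\Phi(br^2/16)$, the solution stays bounded away from $X$. So the blow-up time is $T$ and the blow-up set is $X$.

Let $\chi=(U-u)/\omega$. By \eqref{final} and \eqref{a}, $|\chi|\le C(T-t)^\mu$ for $|y|\le Y$. Together with \eqref{Wb}, this gives $|\chi|\le C\Gamma_\mu$ on the parabolic boundary of $\{Y\sqrt{T-t}\le|x|\le r_0\}$, where $C$ may depend on $T$. By the maximum principle,
$$|\chi|\le C(r^2+T-t)^\mu\qquad\text{for }0<|x|\le r_0 .$$
For $r\ge c\sqrt{T-t}$ we get $|U-u|/k\le r^{2\mu-\nu+o(1)}$, which tends to $0$ with $r$. Lemma \ref{Ulem}(a) gives the stated limit. By parabolic regularity, $u(x,T)=\lim_{t\to T}u(x,t)$ exists for $x\notin X$, so we also obtain the final profile in Theorem A. \qed

\noindent{\bf Proof of Theorem \ref{main}.\,3)}
Now $d>2$, $\tilde\gamma\equiv\gamma$, $V=K/r^2$, and $\omega/k$ is a constant multiple of $r^{-\nu}$. For both nonlinearities,
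\begin{equation}\label{lip}
r^2|f'(v)-V(r)|\le C\,\frac{|v-U(r)|}{k(r)}\qquad\text{if }\frac{|v-U(r)|}{k(r)}\text{ is small.}
\end{equation}

{\it Step 1: $a(s)$ is comparable to $e^{-\ell s}$.} In this step $\xi$ and $W$ refer to the pair formed by $U$ and the radial solution of Proposition \ref{rad}. Choose $\vartheta\in(0,1)$ with $\nu\vartheta<d-2$. By \eqref{lip} and \eqref{Wb}, $r^2|W|\le C(\omega|\xi|/k)^\vartheta$. With \eqref{radb} this gives
$$|E|=e^{-s}|W\xi|\le Ce^{-\vartheta(\mu-\nu/2)s}\,a(s)\,|y|^{-2-\nu\vartheta}(1+|y|^{2L})^2 .$$
The right-hand side is integrable against $|P_\ell|G\,dy$. Put
$$\psi(y,s)=Z\big(2|y|e^{-s/2}/r_0\big),\qquad\bar a=\langle\psi\xi,P_\ell\rangle .$$
Test \eqref{xi} with $\zeta_{\eps'}\psi P_\ell$, integrate over a bounded interval in $s$, and let $\eps'\to0$. The terms containing derivatives of $\zeta_{\eps'}$ disappear, by Lemma \ref{cut}. The terms containing derivatives of $\psi$ are supported in $\{|y|\ge r_0e^{s/2}/2\}$, so they are $O(e^{-s}a)$. Thus
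$$|\bar a'+\ell\bar a|\le Ce^{-cs}a$$
for some $c>0$. By \eqref{tail}, $|\bar a-a|\le a/2$ for large $s$. Hence $e^{\ell s}\bar a$ has a finite positive limit, and
\begin{equation}\label{asharp}
C^{-1}(T-t)^\ell\le a(s)\le C(T-t)^\ell .
\end{equation}

{\it Step 2: $F(h)$ is comparable to $a^{2/\nu}$.} At $r=C_*a^{1/\nu}$, \eqref{final} gives $|U-u|/k\le CC_*^{-\nu}$ for large $s$. For large $C_*$, Lemma \ref{Ulem}(a) yields $F(h(t))\le2bC_*^2a^{2/\nu}$.

For the lower bound we repeat the proof of Lemma \ref{inner}, with $A=c_0a(s)$ and a different function $\underline\chi$. Fix $0<\delta<\min\{d-2,\nu\}$, define $\rho$ by $A\omega(\rho)=\eta k(\rho)$, and put
$$\underline\chi=A\big(1-(\rho/r)^\delta\big)\qquad\text{for }r\ge\rho .$$
Here $\rho$ is a constant multiple of $A^{1/\nu}$, so $2\rho<y_0\sqrt{T-t}$ for $t$ near $T$. We have $0\le\underline\chi\le A$ and $\omega\underline\chi\le\eta(\rho/r)^\nu k$. For the pair $U$, $U-\omega\underline\chi$, the bound \eqref{lip} gives
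$$\cA\underline\chi-W\underline\chi\ge\frac A{r^2}\Big(\delta(d-2-\delta)\Big(\frac\rho r\Big)^\delta-C\eta\Big(\frac\rho r\Big)^\nu\Big)\ge0$$
if $\eta$ is small. So $U-\omega\underline\chi$ is again a supersolution, and we obtain \eqref{2rho} and then \eqref{core}. As in \eqref{low}, it follows that $F(h(t))\ge c\,a(s)^{2/\nu}$. Together with \eqref{asharp}, this completes the proof. \qed

\section{Appendix}
We prove the remaining case of Proposition \ref{stable}. For related results on the stability of singular solutions in dimension $10$, see Kumagai and Miyamoto \cite{KM}.

\medskip\noindent{\bf Proof of Proposition \ref{stable}\,(iii).}
Here $q=1$. The function $f'$ is eventually nondecreasing and unbounded, so $V=f'(U)$ for small $r$. Differentiating \eqref{U} gives $(\Delta+V)U'=9U'/r^2$. Since $k=-rU'$, it follows that
$$(\Delta+V)(r^{-4}k)=-6r^{-5}k' .$$
If $k'\ge0$ near $0$, then $r^{-4}k$ is a positive supersolution, and (S) follows from Sturm's comparison theorem.

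It remains to show that $k'\ge0$. Let a dot denote the derivative with respect to $\log r$, and put
$$w=\frac{\dot k}k,\qquad n=k\,\frac{f'(U)}{f(U)},\qquad v=4-2n-w .$$
By Lemma \ref{Ulem} and its proof, $w\to0$ and $k\sim2f(U)F(U)$ as $r\to0$. Hence $n\to2$ and $v\to0$. From $w+8=r^2f(U)/k$ we get
\begin{equation}\label{wdot}
\dot w=(w+8)(2-n-w)=\tfrac12(w+8)(v-w).
\end{equation}
Since $f'/f$ is nondecreasing and $U$ is decreasing, $\dot n\le nw$. Therefore
$$\dot v\ge-2nw-\tfrac12(w+8)(v-w)=-\big(4-\tfrac w2\big)v+\tfrac32w^2\ge-\big(4-\tfrac w2\big)v .$$
If $v$ were negative at some small $r$, this inequality would force $v\to-\infty$ as $r\to0$. So $v\ge0$ near $0$. Then \eqref{wdot} gives $\dot w\ge-\frac12(w+8)w$, and the same argument shows that $w\ge0$ near $0$. \qed

\begin{thebibliography}{99}
\small
\bibitem{BE} J. Bebernes, D. Eberly, {\it Mathematical Problems from Combustion Theory}, Springer, 1989.
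\bibitem{BCMR} H. Brezis, T. Cazenave, Y. Martel, A. Ramiandrisoa, Blow up for $u_t-\Delta u=g(u)$ revisited, Adv. Differential Equations 1 (1996), 73--90.
\bibitem{BV} H. Brezis, J. L. V\'azquez, Blow-up solutions of some nonlinear elliptic problems, Rev. Mat. Univ. Complut. Madrid 10 (1997), 443--469.
\bibitem{BK} J. Bricmont, A. Kupiainen, Universality in blow-up for nonlinear heat equations, Nonlinearity 7 (1994), 539--575.
\bibitem{Ch} L. D. Chabi, Refined blow-up behavior for semilinear heat equations with arbitrarily fast growing nonlinearities, arXiv:2610.20013.
\bibitem{Co} C. Collot, Nonradial type II blow up for the energy-supercritical semilinear heat equation, Anal. PDE 10 (2017), 127--252.
\bibitem{CMR} C. Collot, F. Merle, P. Rapha\"el, Strongly anisotropic type II blow up at an isolated point, J. Amer. Math. Soc. 33 (2020), 527--607.
\bibitem{dPMWZ} M. del Pino, M. Musso, J. Wei, Y. Zhou, Collapsing-tube type II blow-up for the energy-supercritical heat equation, arXiv:2607.16733.
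\bibitem{FP} M. Fila, A. Pulkkinen, Nonconstant selfsimilar blow-up profile for the exponential reaction-diffusion equation, Tohoku Math. J. 60 (2008), 303--328.
\bibitem{FM} A. Friedman, B. McLeod, Blow-up of positive solutions of semilinear heat equations, Indiana Univ. Math. J. 34 (1985), 425--447.
\bibitem{FII} Y. Fujishima, R. Ichiya, N. Ioku, Nondegeneracy and asymptotic behavior of type I blow-up for semilinear heat equations with general nonlinearities, arXiv:2610.19332.
\bibitem{FI} Y. Fujishima, N. Ioku, Existence and nonexistence of solutions for the heat equation with a superlinear source term, J. Math. Pures Appl. 118 (2018), 128--158.
\bibitem{FK} Y. Fujishima, T. Kan, Uniform boundedness and blow-up rate of solutions in non-scale-invariant superlinear heat equations, arXiv:2412.20402.
\bibitem{GK} Y. Giga, R. V. Kohn, Characterizing blowup using similarity variables, Indiana Univ. Math. J. 36 (1987), 1--40.
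\bibitem{HV1} M. A. Herrero, J. J. L. Vel\'azquez, Blow-up behaviour of one-dimensional semilinear parabolic equations, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 10 (1993), 131--189.
\bibitem{HV2} M. A. Herrero, J. J. L. Vel\'azquez, Explosion de solutions d'\'equations paraboliques semilin\'eaires supercritiques, C. R. Acad. Sci. Paris S\'er. I Math. 319 (1994), 141--145.
\bibitem{IRT} N. Ioku, B. Ruf, E. Terraneo, Non-uniqueness for a critical heat equation in two dimensions with singular data, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 36 (2019), 2027--2051.
\bibitem{KM} K. Kumagai, Y. Miyamoto, Bifurcation diagram for super-exponential Gel'fand problems in the borderline dimension $N=10$, arXiv:2605.30946.
\bibitem{MM} H. Matano, F. Merle, On nonexistence of type II blowup for a supercritical nonlinear heat equation, Comm. Pure Appl. Math. 57 (2004), 1494--1541.
\bibitem{Me} F. Merle, Solution of a nonlinear heat equation with arbitrarily given blow-up points, Comm. Pure Appl. Math. 45 (1992), 263--300.
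\bibitem{MZ} F. Merle, H. Zaag, Stability of the blow-up profile for equations of the type $u_t=\Delta u+|u|^{p-1}u$, Duke Math. J. 86 (1997), 143--195.
\bibitem{Miy} Y. Miyamoto, A limit equation and bifurcation diagrams of semilinear elliptic equations with general supercritical growth, J. Differential Equations 264 (2018), 2684--2707.
\bibitem{Miz} N. Mizoguchi, Type-II blowup for a semilinear heat equation, Adv. Differential Equations 9 (2004), 1279--1316.
\bibitem{QS} P. Quittner, Ph. Souplet, {\it Superlinear Parabolic Problems}, 2nd ed., Birkh\"auser, 2019.
\bibitem{Se} Y. Seki, Type II blow-up mechanisms in a semilinear heat equation with critical Joseph--Lundgren exponent, J. Funct. Anal. 275 (2018), 3380--3456.
\bibitem{So} Ph. Souplet, On refined blowup estimates for the exponential reaction-diffusion equation, arXiv:2110.08026.
\end{thebibliography}

\end{document}
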